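\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\perms}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\subperm}{subperm}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Brownian separable permuton by moments]{A moment proof of the excursion construction of the Brownian separable permuton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maazoun realized the Brownian separable permuton on the graph of a function read from a Brownian excursion with signed local minima. We give a short, self-contained proof of this theorem. The moments of the measure in question are exactly the probabilities of finitely many comparisons between uniform times. This one identity gives both the uniformity of its marginals and its law, without any limit theorem for samples or for permutations. The law of the comparisons is derived from the reflection principle and the transition densities of the excursion.
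\end{abstract}

\maketitle

\section{Introduction}

Write $\perms_k$ for the symmetric group on $\llbracket 1,k\rrbracket$. A permutation is \emph{separable} when it can be read from a signed tree in the way recalled below. Bassino, Bouvel, F\'eray, Gerin and Pierrot \cite{BBFGP} found that the diagram of a large uniform separable permutation has a random limit, the \emph{Brownian separable permuton}. Maazoun \cite{Maa} then built this limit directly from a Brownian excursion, and later works such as \cite{Borga,BDSG} take his construction as their starting point. The purpose of this note is to simplify the proof of his theorem. We use the setting of \cite{Maa}, but none of its results.

\subsection{Permutons and patterns}
Let $\M$ be the space of probability measures on $[0,1]^2$. It is compact and metrizable for the weak topology, and its Borel $\sigma$-field is generated by the maps $\mu\mapsto\int f\,d\mu$ with $f$ continuous. The elements of $\M$ with two uniform marginals are the \emph{permutons} \cite{HKMRS}.

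When a set of $k$ points carries two strict total orders, its \emph{pattern} is the element of $\perms_k$ that sends the rank of each point in the first order to its rank in the second. For a permuton $\mu$, we denote by $\subperm_k(\mu)$ the pattern of $k$ independent points of law $\mu$, the two orders being those of the abscissas and of the ordinates. If $\mu$ is random, the points are drawn conditionally on $\mu$.

\subsection{The limit of separable permutations}
Our trees are rooted, plane and binary, with leaves numbered from left to right. In a \emph{signed tree} $T$, each internal vertex carries $\oplus$ or $\ominus$. Swap the two subtrees of every $\ominus$ vertex, and let $\perm(T)(i)$ be the new position of leaf $i$. Thus, for $i<j$,
\begin{equation}\label{eq:perm}
\perm(T)(i)<\perm(T)(j)\iff\text{the last common ancestor of $i$ and $j$ carries }\oplus .
\end{equation}
Fix $p\in(0,1)$. Let $T_{k,p}$ be a uniform tree with $k$ leaves, with independent signs equal to $\oplus$ with probability $p$. The \emph{biased Brownian separable permuton} $\mu^p$ is defined in \cite{BBFGMP} and \cite[Section 2.1]{Maa} as the random permuton for which
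\begin{equation}\label{eq:mup}
\subperm_k(\mu^p)\stackrel d=\perm(T_{k,p})\qquad\text{for all }k\geq1 .
\end{equation}
The limit found in \cite{BBFGP} is $\mu^{1/2}$.

\subsection{Signed excursions}
Let $g:[0,1]\to\mathbb R_+$ be continuous. Call $t\in(0,1)$ \emph{regular} if $g$ takes values below $g(t)$ arbitrarily close to $t$ on each side. The function $g$ is a \emph{CRT excursion} if
\begin{enumerate}[label=(CRT\arabic*),leftmargin=*]
\item its local minima in $(0,1)$ form a dense set;
\item\label{crt2} no two of them have the same value;
\item\label{crt3} Lebesgue-almost every time is regular.
\end{enumerate}
We give the set of CRT excursions the Borel $\sigma$-field of the uniform norm. We fix an enumeration $(b_i(g))_{i\in\mathbb N}$, without repetition, of the local minima in $(0,1)$, such that each $g\mapsto b_i(g)$ is measurable. Any such enumeration will do; one is obtained by running through the minimizers of $g$ on rational intervals.

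A \emph{signed excursion} $(g,s)$ consists of a CRT excursion and a sequence $s\in\{\oplus,\ominus\}^{\mathbb N}$, and $s_i$ is called the sign of $b_i(g)$. It defines a relation on $[0,1]$. Suppose that $x<y$, and that $g$ has a single minimizer on $[x,y]$, which is a point $b_i(g)\in(x,y)$. We then put $x\lhd_g^s y$ if $s_i=\oplus$, and $y\lhd_g^s x$ if $s_i=\ominus$. No other pairs are related.

Throughout, $e$ is a normalized Brownian excursion, which is classically a CRT excursion almost surely. The sequence $S$ is independent of $e$ and consists of independent signs, equal to $\oplus$ with probability $p$.

\subsection{The construction}
For a signed excursion $(g,s)$, put
\[
\varphi_{g,s}(t)=\Leb\{u\in[0,1]:u\lhd_g^s t\},\qquad \mu_{g,s}=(\Id,\varphi_{g,s})_*\Leb .
\]

\begin{theorem}[{Maazoun \cite[Theorem 1.3 and Proposition 3.1]{Maa}}]\label{thm:main}
Both $(t,g,s)\mapsto\varphi_{g,s}(t)$ and $(g,s)\mapsto\mu_{g,s}$ are measurable. Every $\mu_{g,s}$ is a permuton, and $\mu_{e,S}\stackrel d=\mu^p$.
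\end{theorem}

\subsection{Comments and earlier work}
The proof in \cite{Maa} computes the patterns of $\mu_{e,S}$. It shows that $\lhd_g^s$ is transitive by a case analysis on nested subexcursions, and that $\varphi_{g,s}$ preserves Lebesgue measure by a law of large numbers. It then transfers the order $\lhd_g^s$ to the values of $\varphi_{g,s}$. Finally it imports two theorems: the characterization of random permutons by their patterns \cite[Section 2]{BBFGMP}, which builds on \cite{HKMRS}, and the law of the tree spanned by uniform times in $e$ \cite[Theorem 2.11]{LeGall}, which is derived there from It\^o's excursion measure.

We compute moments instead. Since $\varphi_{g,s}(t)^n$ is the probability that $n$ independent uniform times all precede $t$ for $\lhd_g^s$, the moments of $\mu_{g,s}$ can be read from the relation itself, before anything is known about $\varphi_{g,s}$. This observation replaces the law of large numbers, the transfer of the order and the first imported theorem. The relation is needed only on finite samples, where it is visibly the order of the leaves of a tree, so subexcursions do not appear. The second imported theorem is replaced by a direct calculation. Our only inputs are the Stone--Weierstrass theorem and textbook facts about Brownian paths.

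The tools have a history. For a measure already known to be a permuton, moments were expressed through pattern densities by Glebov, Grzesik, Klimo\v sov\'a and Kr\'al' \cite[Section 3]{GGKK}, following \cite{KP}. Borga, F\'eray and Winkler \cite[Section 2.1]{BFW} use this to shorten the foundations of the theory, and theirs is the closest argument to Proposition~\ref{prop:moments}. Products are handled by enlarging the sample, as in \cite{BBFGMP}, and permutons built from two abstract orders appear in \cite{CR}. Lemma~\ref{lem:order} is implicit in \cite{BBFGP} and observed in \cite{Maa}. The uniformity of the tree in Proposition~\ref{prop:uniform} is due to Aldous \cite{Aldous}; we follow Pitman's idea \cite{Pitman} of sampling values and intermediate minima, and pass to edge lengths as in \cite{LeGall}. Our contribution is to apply the moment identity to $\lhd_g^s$ directly, and to reduce the rest of the proof to what this identity requires.

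Section~\ref{sec:trees} describes $\lhd_g^s$ on a finite sample. Section~\ref{sec:moments} establishes the moment identity and concludes.

\section{Trees in a signed excursion}\label{sec:trees}

\subsection{Measurability}

\begin{proposition}\label{prop:meas}
The set $\{(g,s,u,t):u\lhd_g^s t\}$ is measurable, and so are the two maps of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
By \ref{crt2}, the point $b_i(g)$ lies in $(x,y)$ and is the single minimizer of $g$ on $[x,y]$ exactly when
\[
x<b_i(g)<y\qquad\text{and}\qquad g(b_i(g))=\min_{[x,y]}g<\min(g(x),g(y)).
\]
This is a measurable condition on $(g,x,y)$. Adding the condition on $s_i$ and taking a union over $i$ gives the first claim. Fubini's theorem then gives the measurability of $(t,g,s)\mapsto\varphi_{g,s}(t)$, and next that of $(g,s)\mapsto\int f\,d\mu_{g,s}=\int_0^1f(t,\varphi_{g,s}(t))\,dt$ for every continuous $f$.
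\end{proof}

\subsection{The order on a finite sample}
In a tree with $k$ leaves, let $v_i$ be the last common ancestor of leaves $i$ and $i+1$. The list $v_1,\dots,v_{k-1}$ contains each internal vertex once. Given distinct reals $m_1,\dots,m_{k-1}$, label $v_i$ by $m_i$. There is exactly one tree in which these labels increase away from the root. Indeed, the smallest label $m_l$ must be at the root, which puts leaves $1,\dots,l$ on the left and the others on the right, and the two subtrees are determined by induction. We call this tree $\tau(m)$; it is the Cartesian tree of \cite{Vuillemin}.

Let $(g,s)$ be a signed excursion, and let $u=(u_1<\dots<u_k)$ be regular times. By regularity, the minimum $m_i$ of $g$ on $[u_i,u_{i+1}]$ is not attained at an endpoint. By \ref{crt2}, it is attained at a single point $w_i$, and the $m_i$ are distinct. We define $\tau^\pm(g,s,u)$ as the tree $\tau(m)$ in which $v_i$ carries the sign of $w_i$.

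\begin{lemma}\label{lem:order}
The relation $\lhd_g^s$ is a strict total order on $\{u_1,\dots,u_k\}$. The pattern of this set for the orders $<$ and $\lhd_g^s$ is $\perm(\tau^\pm(g,s,u))$.
\end{lemma}

\begin{proof}
Put $\sigma=\perm(\tau^\pm(g,s,u))$ and let $i<j$. The last common ancestor of leaves $i$ and $j$ is one of $v_i,\dots,v_{j-1}$, and is an ancestor of the others. It is therefore the one with the smallest label, say $v_l$. For the same $l$, the point $w_l$ is the single minimizer of $g$ on $[u_i,u_j]$. By \eqref{eq:perm}, if its sign is $\oplus$, then $u_i\lhd_g^s u_j$ and $\sigma(i)<\sigma(j)$. If it is $\ominus$, both comparisons are reversed.
\end{proof}

\subsection{The Brownian case}
For $a,t>0$, let $q_a(t)=a(2\pi t^3)^{-1/2}\exp(-a^2/2t)$ be the density of the time at which Brownian motion first hits $a$. We use three standard formulas \cite[Chapters III and XII]{RY}.
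\begin{enumerate}[label=(B\arabic*),leftmargin=*]
\item\label{b1} Hitting times add up: $q_a*q_b=q_{a+b}$.
\item\label{b2} By the reflection principle, if $B$ is a Brownian motion started at $x$, then $(\min_{[0,t]}B,B_t)$ has density $(m,y)\mapsto 2q_{x+y-2m}(t)$ on $\{m<\min(x,y)\}$.
\item\label{b3} For $0<r<r'<1$ and every measurable $H\geq0$,
\[
\E\big[H(e|_{[r,r']})\big]=2\sqrt{2\pi}\int_0^\infty q_x(r)\,\E_{r,x}\Big[H(B|_{[r,r']})\,q_{B_{r'}}(1-r')\,;\ \min_{[r,r']}B>0\Big]\,dx,
\]
where under $\E_{r,x}$ the Brownian motion $B$ starts from $x$ at time $r$.
\end{enumerate}
Formula \ref{b3} restates the usual finite-dimensional densities of $e$, and may be taken as its definition.

From now on, $U=(U_1<\dots<U_k)$ is the increasing rearrangement of $k$ independent uniform times, independent of $(e,S)$. By \ref{crt3}, these times are almost surely regular.

\begin{proposition}\label{prop:uniform}
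We have $\tau^\pm(e,S,U)\stackrel d=T_{k,p}$.
\end{proposition}

\begin{proof}
Given $(e,U)$, the signs of the tree are $k-1$ distinct terms of $S$, so they are independent with the required law. It remains to show that the unsigned tree is uniform, and we may assume $k\geq2$.

Put $x_i=e(U_i)$ and $m_i=\min_{[U_i,U_{i+1}]}e$. Given $U=u$, apply \ref{b3} on $[u_1,u_k]$, then the Markov property and \ref{b2} on each $[u_i,u_{i+1}]$. We find that $(x,m)$ has conditional density
\[
2^k\sqrt{2\pi}\;q_{x_1}(u_1)\,\prod_{i=1}^{k-1}q_{x_i+x_{i+1}-2m_i}(u_{i+1}-u_i)\;q_{x_k}(1-u_k)
\]
on $D=\{0<m_i<\min(x_i,x_{i+1})\text{ for all }i\}$. Integration against the law $k!\,du$ of $U$ convolves the $k+1$ factors, whose indices sum to $2L$, where $L=\sum x_i-\sum m_i$. By \ref{b1}, the density of $(x,m)$ on $D$ is thus $C_k\,q_{2L}(1)$, with $C_k=k!\,2^k\sqrt{2\pi}$.

Fix a tree $T$ with $k$ leaves. Label leaf $i$ by $x_i$, and $v_i$ by $m_i$. The vertex $v_i$ is an ancestor of leaves $i$ and $i+1$, and the parent of leaf $i$ is $v_{i-1}$ or $v_i$. Hence, outside the null set where two $m_i$ coincide, we have $(x,m)\in D$ and $\tau(m)=T$ exactly when all labels are positive and increase strictly away from the root.

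For each vertex $v$, let $\ell_v$ be its label minus that of its parent, with nothing subtracted at the root. This change of variables is triangular with unit diagonal, and turns the above condition into $\ell\in(0,\infty)^{2k-1}$. In $\sum_v\ell_v$, every label is added once and every internal label is subtracted twice, so $\sum_v\ell_v=L$. Therefore
\[
\Prob(\tau(m)=T)=C_k\int_{(0,\infty)^{2k-1}}q_{2\sum_v\ell_v}(1)\,d\ell ,
\]
which does not depend on $T$.
\end{proof}

\section{The moments of the permuton}\label{sec:moments}

Call \emph{doubly ordered space} a probability space $(E,\nu)$ with two measurable relations $\prec_1$ and $\prec_2$ that have the following property. For every $k$, a sample of $k$ independent points of law $\nu$ almost surely consists of distinct points, on which each relation is a strict total order. We write $\sigma_k$ for the pattern of this sample, and associate with the space the measure
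\[
\mu=(\psi_1,\psi_2)_*\nu\in\M,\qquad\text{where }\psi_j(z)=\nu\{w:w\prec_j z\}.
\]
We need two examples.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{ex:a} Take $E=[0,1]^2$, let $\nu$ be a permuton, and compare points by abscissa and by ordinate. Uniform marginals rule out ties and make $(\psi_1,\psi_2)$ the identity. So $\mu=\nu$ and $\sigma_k=\subperm_k(\nu)$.
\item\label{ex:b} Take $E=[0,1]$ with Lebesgue measure and the relations $<$ and $\lhd_g^s$. By \ref{crt3}, Proposition~\ref{prop:meas} and Lemma~\ref{lem:order}, this space is doubly ordered and $\sigma_k=\perm(\tau^\pm(g,s,U))$. By definition, $\mu=\mu_{g,s}$.
\end{enumerate}
Let $\mathcal F$ be the set of finite products of the functions $\mu\mapsto\int x^\alpha y^\beta\,d\mu$ on $\M$, for integers $\alpha,\beta\geq0$.

\begin{proposition}\label{prop:moments}
The measure $\mu$ associated with a doubly ordered space is a permuton. For each $F\in\mathcal F$, there are $k\geq1$ and $c:\perms_k\to[0,1]$, depending only on $F$, such that $F(\mu)=\E[c(\sigma_k)]$ for every doubly ordered space.
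\end{proposition}

\begin{proof}
Let $Z_0,Z_1,\dots$ be independent with law $\nu$. Conditioning on $Z_0$ gives
\begin{equation}\label{eq:key}
\int x^\alpha y^\beta\,d\mu=\Prob\big(Z_1,\dots,Z_\alpha\prec_1Z_0\ \text{ and }\ Z_{\alpha+1},\dots,Z_{\alpha+\beta}\prec_2Z_0\big).
\end{equation}
For $\alpha=0$, this is the probability that $Z_0$ is the $\prec_2$-largest of $\beta+1$ exchangeable points, namely $1/(\beta+1)$. The second marginal of $\mu$ thus has the moments of the uniform law on $[0,1]$, and is uniform. The same holds for the first.

Apply \eqref{eq:key} to each factor of $F$, using disjoint groups of points. By independence, $F(\mu)$ is the probability that $Z_1,\dots,Z_k$ satisfy a list of comparisons $Z_i\prec_1Z_j$ or $Z_i\prec_2Z_j$, where $k$ and the list depend only on $F$.

Let $\rho(i)$ be the $\prec_1$-rank of $Z_i$ in this sample, so that its $\prec_2$-rank is $\sigma_k(\rho(i))$. Whether the comparisons hold is determined by $(\rho,\sigma_k)$. Renumbering the sample by $\pi\in\perms_k$ preserves its law and its pattern, and changes $\rho$ into $\rho\circ\pi$. So $\rho$ is uniform and independent of $\sigma_k$. We may therefore take $c(\sigma)$ to be the proportion of $\rho\in\perms_k$ for which $(\rho,\sigma)$ satisfies the list.
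\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Measurability is Proposition~\ref{prop:meas}, and $\mu_{g,s}$ is a permuton by Proposition~\ref{prop:moments} and example~\ref{ex:b}. Let $F\in\mathcal F$, with $k$ and $c$ as above. Apply Proposition~\ref{prop:moments} to example~\ref{ex:b} given $(e,S)$, and to example~\ref{ex:a} given $\mu^p$. Taking expectations, we obtain
\begin{align*}
\E\,F(\mu_{e,S})&=\E\,c\big(\perm(\tau^\pm(e,S,U))\big),\\
\E\,F(\mu^p)&=\E\,c\big(\subperm_k(\mu^p)\big).
\end{align*}
By Proposition~\ref{prop:uniform} and \eqref{eq:mup}, both right-hand sides equal $\E\,c(\perm(T_{k,p}))$.

The linear span of $\mathcal F$ is an algebra of continuous functions on the compact space $\M$. It contains the constants, and it separates points because a measure on $[0,1]^2$ is determined by its moments. By the Stone--Weierstrass theorem it is dense in $C(\M)$. Hence $\mu_{e,S}$ and $\mu^p$ have the same law.
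\end{proof}

\begin{remark}
The proof applies to any random permuton satisfying \eqref{eq:mup}, so it shows that \eqref{eq:mup} determines the law of $\mu^p$. Existence follows as well. By Lemma~\ref{lem:order}, $\lhd_g^s$ is transitive on regular times, so $x\lhd_g^s y$ implies $\varphi_{g,s}(x)\leq\varphi_{g,s}(y)$ for regular $x$ and $y$. Since $\mu_{g,s}$ is a permuton, the values $\varphi_{g,s}(U_i)$ are almost surely distinct. The pattern of the points $(U_i,\varphi_{g,s}(U_i))$ is therefore $\perm(\tau^\pm(g,s,U))$, and $\mu_{e,S}$ satisfies \eqref{eq:mup} by Proposition~\ref{prop:uniform}.
\end{remark}

\end{document}
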